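\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Bifurcations and infinitely many current reversals in ensembles of deterministic ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mateos conjectured in Phys.\ Rev.\ Lett.\ 84, 258 (2000) that bifurcations cause the current reversals of a deterministic ratchet. Kenfack, Sweetnam and Pattanayak, in arXiv:nlin/0608019, tested this on converged (ensemble-independent) currents. They reported exceptions, proposed that bifurcations signal sudden current changes instead, and asked when such rules hold. We treat the question by proof. At any damping and frequency, every change of a converged current, and every jump of any ensemble current, requires a bifurcation, in the sense of a loss of structural stability. We then study Mateos' equation for all sufficiently small values of the damping $b$ and of the ratio $\omega/b$. There is a period doubling across which the converged current is exactly constant. There is also a tangent bifurcation at which infinitely many reversals of the converged current accumulate. Any prescribed finite sequence of rational currents occurs, in order, as the amplitude grows.
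\end{abstract}

\maketitle

\section{Introduction}

A particle in an asymmetric periodic potential can drift when it is rocked by a force of zero mean~\cite{reimann}. With inertia and without noise the motion can be chaotic, and Jung, Kissner and H\"anggi~\cite{jung} found that the drift changes direction repeatedly as the driving amplitude grows. Mateos~\cite{mateos} traced one such reversal to a bifurcation from chaotic to periodic motion, and conjectured that this is the general mechanism. Son {\em et al.}~\cite{son} identified his bifurcation as a tangent one, with type-I intermittency.

Barbi and Salerno~\cite{barbi} related the transport to phase locking, and found reversals of single trajectories without such a bifurcation. Larrondo, Family and Arizmendi~\cite{larrondo} explained these by the moving basins of coexisting attractors. Kenfack, Sweetnam and Pattanayak~\cite{ksp} then argued that the conjecture should be tested on currents that do not depend on the ensemble. Their computations showed bifurcations without reversals, and reversals with no visible bifurcation. They suggested, as a rule of thumb, that bifurcations go with sudden changes of the current, and left open the reasons why these rules succeed or fail.

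The later studies of this question that we know are also numerical~\cite{later}. Analytical results concern other models, such as kicked ratchets~\cite{kicked,zarlenga} and piecewise linear maps, whose current is known exactly and is fractal~\cite{klages}. For Mateos' differential equation we know of no earlier proof even that a converged current reverses once.

We prove four statements, labelled (i)--(iv) in Sec.~\ref{sec:main}. The first says that a converged current cannot change at all without a bifurcation. A reversal without bifurcation is possible only by shifting weight between coexisting periodic orbits, and so it depends on the ensemble. The next two show that one bifurcation may produce no change whatever, or may be the limit of infinitely many reversals. The last shows that the converged current can follow any finite pattern of rational values. Statement (i) holds for all parameters. The others concern weak damping with slow, strong driving, and make no claim about the values $b=0.1$, $\omega=0.67$ used in the simulations.

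We begin with single trajectories, and reduce their dynamics to a circle map. The following section turns to ensembles and gives conditions under which almost all trajectories share one velocity. We then compare bifurcations with currents.

\section{Stability and reduction of the single-particle dynamics}

We consider
\begin{equation}\label{eq:dyn}
\ddot x+b\dot x+V'(x)=a\cos\omega t,\qquad b,\omega>0,
\end{equation}
where $V$ is a real trigonometric polynomial of period $1$. The potential of Refs.~\cite{mateos,barbi,ksp} is
\begin{equation}\label{eq:V}
V(x)=C-\frac1{4\pi^2\delta}\Big[\sin2\pi(x-x_0)+\frac14\sin4\pi(x-x_0)\Big],\qquad\delta>0 .
\end{equation}
The stroboscopic map $F$, taken over one period of the drive, is a diffeomorphism of the cylinder $(x\bmod1,\dot x)$. It multiplies areas by $e^{-2\pi b/\omega}<1$. All orbits enter a bounded annulus and stay there. We extend $F$ from this annulus to the sphere by placing a source at each end of the cylinder.

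An amplitude is {\em stable} if every $C^1$-small perturbation of $F$ has topologically conjugate dynamics on its nonwandering set. Otherwise it is a {\em bifurcation value}. Structurally stable maps are stable in this sense. By theorems of Smale and Palis~\cite{palis}, stability is equivalent to Axiom~A without cycles. It is an open condition and does not depend on the extension. The nonwandering set then consists of finitely many hyperbolic pieces with dense periodic points, and these persist under perturbation. Since $F$ is smooth, almost every orbit tends to a piece that is an attractor~\cite{bowen}.

Damping restricts these attractors. The obstruction is the one found by Plykin~\cite{plykin}, who showed that chaotic hyperbolic attractors on the sphere force the presence of sources. We give a direct proof of the form we need.

\begin{lemma}\label{lem:sink}
Every hyperbolic attractor of $F$ is a stable periodic orbit.
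\end{lemma}

\begin{proof}
Any other hyperbolic attractor $\Lambda$ has one-dimensional unstable directions. Choose a compact surface with boundary $S$ such that $F(S)\subset\operatorname{int}S$ and $\bigcap F^n(S)=\Lambda$. Let $X$ be the complement of the basin of $\Lambda$ in the cylinder. It is closed and invariant.

The bounded components of the complement of $\Lambda$ form an invariant open set of finite area. Since $F$ contracts area, there are none. Each point of $X$ can therefore be joined to infinity by a path that avoids $F^n(S)$ for large $n$. By compactness one $n$ serves for all of $X$. Applying $F^{-n}$, we see that no bounded component of the complement of $S$ meets $X$.

We may thus add these components to $S$, keeping both of its properties. Its components are now discs, or annuli that go around the cylinder. Replacing $S$ by a high iterate, we may also assume that the unstable line field extends continuously to $S$.

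Let $S_0$ be a component containing a periodic point, with $F^n(S_0)\subset S_0$. On a disc the line field is orientable. On an annulus it becomes so when we take $x$ modulo $2$. The set $\bigcap_jF^{nj}(S_0)$ is connected, so $DF^{2n}$ preserves the orientation of the line field everywhere on it. Every fixed point of $F^{2nj}$ in $S_0$ is then a saddle of index $-1$, and for some $j$ there is one. But the Lefschetz formula gives total index $1$ for a disc and $0$ for an annulus, a contradiction.
\end{proof}

To study particular bifurcations we need $F$ explicitly. Shift the origin of time so that Eq.~(\ref{eq:dyn}) without the potential has the solution $s=r\sin\omega t$, where $r=a/(\omega\sqrt{b^2+\omega^2})$. Put
\[
f=-V',\qquad z=x-s,\qquad v=\dot z/b,\qquad Y=z+v,\qquad y=Y+r .
\]
Under strong driving the particle feels the potential mainly at its two turning points. Each acts as a kick, as in a fast passage through resonance~\cite{chirikov}. Define
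\begin{equation}\label{eq:g}
w_\pm(y)=\int_{-\infty}^{\infty}f(y\mp u^2/2)\,du,\qquad
h_\pm(y)=y+Kw_\pm(y)\mp\theta,\qquad g_{K,\theta}=h_-\circ h_+ .
\end{equation}
A term $\cos(2\pi ny+\varphi)$ of $f$ contributes $n^{-1/2}\cos(2\pi ny+\varphi\mp\pi/4)$ to $w_\pm$. The map $g_{K,\theta}$ depends on $\theta$ only modulo $1$. We use the same letters for maps of the circle or cylinder and for their lifts.

\begin{lemma}\label{lem:red}
Fix $K>0$ and $R\ge2$, and put $r_0=(Kb\omega)^{-2}$. Let $b\to0$ and $\omega/b\to0$. Then
\[
F(y,v)-\big(g_{K,2r}(y),0\big)\to0
\]
with all derivatives in $y,v,r$, uniformly for $|v|\le R$ and $|r-r_0|\le R$. Near this limit, every orbit enters the strip $\Sigma=\{|v|\le1\}$ and stays there.
\end{lemma}

\begin{proof}
Use the time $u=t/(Kb)+\text{const}$, and put $\varepsilon=Kb^2$ and $\nu=r_0^{-1/2}$. The first half period is $|u|\le u_0=\pi/(2\nu)$, and there
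\begin{equation}\label{eq:scaled}
Y'=Kf(x),\qquad z'=\varepsilon(Y-z),\qquad x=s+z,\qquad s=r\cos\nu u .
\end{equation}
In our limit $\varepsilon,\nu\to0$ and $\varepsilon u_0\to\infty$. We have $|s'|\ge0.6|u|$ and $|s''|\le2$, and $s=r-u^2/2+o(1)$ for bounded $u$. Also, $z(u)$ is a weighted average of its initial value, with weight $e^{-\varepsilon(u+u_0)}$, and of the earlier values of $Y$.

We allow complex data, with $|\operatorname{Im}Y_0|$, $|v_0|$ and $|r-r_0|$ at most $R$. While $\varepsilon v$ and $\operatorname{Im}x$ stay bounded, $x''$ is bounded and $|x'|\ge|u|/2$ for large $|u|$. On any interval outside $[-U,U]$, with $U$ large, integration by parts then gives
\begin{equation}\label{eq:tail}
\int f(x)\,du=-\Big[\frac{V(x)}{x'}\Big]-\int\frac{V(x)x''}{x'^2}\,du=O(1/U).
\end{equation}
Let $C_0$ bound the integrals of $f(\zeta-u^2/2)$ over all intervals, for $|\operatorname{Im}\zeta|\le2R+1$. Follow the solution while $|Y-Y_0|\le KC_0+1$. During this time $v$ and $\operatorname{Im}x$ are bounded, so Eq.~(\ref{eq:tail}) applies.

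Up to $u=-U$ we get $Y=Y_0+O(1/U)$, and hence $z(-U)=Y_0+O(1/U)+o(1)$. On $[-U,U]$ the variable $z$ changes by $o(1)$, so $Y'=Kf(r+z(-U)-u^2/2)+o(1)$. Afterwards $Y$ changes by $O(1/U)$. For large $U$ the assumed bound on $|Y-Y_0|$ is therefore never reached. Letting $U\to\infty$ after the other limits gives
\[
Y(u_0)=Y_0+Kw_+(Y_0+r)+o(1),\qquad v(u_0)=o(1).
\]
In the same way the second half period adds $Kw_-(Y-r)$ to $Y$. The composition is $g_{K,2r}$ in the variable $y$. Since $R$ is arbitrary, Cauchy's estimates give convergence of the derivatives.

For any real solution, $v'=-\varepsilon v+Kf$ implies that eventually $\varepsilon|v|\le K\max|f|+1$. By Eq.~(\ref{eq:tail}), the oscillation of $Y$ in a half period is then at most a constant $C_1$. Thus $|v(u_0)|\le e^{-2\varepsilon u_0}|v(-u_0)|+C_1$, and the orbit enters $|v|\le2C_1+1$. The convergence just proved carries it into $\Sigma$.
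\end{proof}

The use of a circle map as a singular limit follows Wang and Young~\cite{wy}. We need the following asymmetry condition, which fails for symmetric potentials.

\medskip\noindent
{\bf (A)} The critical points of $w_\pm$ are nondegenerate, $w_+$ takes its minimum $\mu$ at a single point $\bar c$ of the circle, and $-\mu$ is not a critical value of $w_-$.
\medskip

The potential (\ref{eq:V}) satisfies (A). Indeed $2\pi\delta\,w_\pm(y)=w\big(\pm2\pi(y-x_0)-\pi/4\big)$, where
\[
w(\psi)=\cos\psi+\tfrac14(\cos2\psi-\sin2\psi).
\]
We have $w'(\pi)\ne0$, and $-2(1+t^2)^2w'=t^4-6t^2+8t+1$ for $t=\tan(\psi/2)$. This quartic has derivative $4(t-1)^2(t+2)$, and its values at $-2$ and $1$ are $-23$ and $4$. It has exactly two real zeros, both simple, so the only critical values of $w$ are its maximum and minimum. Now $\max w\ge w(0)=5/4$. If $\cos\psi\ge-\sqrt3/2$, then $w\ge-\sqrt3/2-\sqrt2/4>-5/4$. Otherwise $\cos2\psi>1/2$ and $w>-9/8$. Hence $0<-\min w<\max w$, which gives (A).

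We use three facts about smooth, non-invertible circle maps of degree one with nondegenerate critical points~\cite{dmvs}.

\smallskip\noindent
{\bf (F1)} Suppose that the lift has negative Schwarzian derivative in the coordinate $e^y$, which means
\begin{equation}\label{eq:S}
2h'h'''-3h''^2-h'^4+h'^2<0 .
\end{equation}
This condition is $C^3$-open, and away from critical points it is preserved by composition. Then every non-repelling cycle attracts a critical point (Singer). Also, a branch that is a diffeomorphism on an interval $T$ strictly increases the hyperbolic length $|U|_T$ of any interval $U$ compactly contained in $T$. Here $|U|_T=\log\big(|T_1\cup U|\,|U\cup T_2|/|T_1||T_2|\big)$, where $T_1,T_2$ are the components of $T\setminus U$ and lengths are measured in $e^y$.

\smallskip\noindent
{\bf (F2)} There are no wandering intervals. Hence, if no image of an interval contains a critical point, all but countably many of its points tend to non-repelling cycles.

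\smallskip\noindent
{\bf (F3)} A compact forward-invariant set that contains no critical point and no non-repelling cycle is uniformly expanding and has measure zero (Ma\~n\'e).
\smallskip

Under (A), the maps $h_\pm$ satisfy Eq.~(\ref{eq:S}) for large $K$. Near the critical points of $w_\pm$ the term $-3h''^2$ outweighs the positive terms, and elsewhere $-h'^4$ does.

We now construct bifurcating cycles with any rational rotation number $q=k/m$. The fraction need not be reduced. Take $m$ so large that $\mu'=-\mu/(2m-1)$ is a regular value attained by both $w_\pm$, and write $Q=g^m-k$. Let $K$ range over $[K_0,K_0+1]$ with $K_0$ large, and let $c$ be the critical point of $h_+$ near $\bar c$.

\begin{lemma}\label{lem:curve}
For each $\lambda=\pm1$ there is a smooth curve $\theta=\Theta(K)$, with $\Theta'=\mu+O(1/K)$, on which $Q$ has a fixed point $y_*$ of multiplier $\lambda$ and least period $m$ under $g$. For $\lambda=-1$ it undergoes a generic supercritical period doubling as $\theta$ varies. For $\lambda=1$ we have $Q''(y_*)>0$ and $\partial_\theta Q(y_*)<0$, and $Q^j(c)$ increases to $y_*$. In that case the iterates under $Q$ of any interval $(y_*,y_*+\rho)$ eventually cover any bounded set.
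\end{lemma}

\begin{proof}
Choose $\zeta_\pm$ with $w_\pm(\zeta_\pm)=\mu'$ and $w_\pm'(\zeta_\pm)>0$. Choose integers $k_0=K_0\mu+O(1)$ and $k_1,\dots,k_{2m-1}=K_0\mu'+O(1)$ with sum $k$. Then $Q$ is the composition of $h_+-k_0$, $h_--k_1$, $h_+-k_2$, and so on.

For bounded $\theta$, each factor after the first maps a small neighborhood of $\zeta_\pm$ over any given bounded interval, with slope of order $K$. Their composition thus has an increasing inverse branch $\Psi=\zeta_-+O(1/K)$ on $[\bar c-1,\bar c+1]$. Its first and second derivatives in $y,K,\theta$ are $O(1/K)$. Put $P=h_+-k_0-\Psi$. We must solve
\[
P(y)=0,\qquad h_+'(y)=\lambda\Psi'(y).
\]
The second equation gives $y_*=\bar c+O(1/K)$. The first then reads $\theta=K\mu-k_0+\bar c-\zeta_-+O(1/K)$, with the error estimated in $C^1$. This defines $\Theta$. The other points of the cycle are near $\zeta_+$, so its least period is $m$. Note that $\partial_\theta P=-1+O(1/K)$.

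For $\lambda=-1$ the fixed point moves at the rate $dy/d\theta=\partial_\theta P/(2\Psi')$, which is large. Hence $h_+'+\Psi'$ crosses zero transversally. By Eq.~(\ref{eq:S}) the Schwarzian derivative of $Q$ at $y_*$ is negative, so the doubling is supercritical.

For $\lambda=1$ we have $P''>0$ on a neighborhood of $\bar c$ that does not depend on $K$, and $P>0$ there except at $y_*$. This gives the stated derivatives of $Q$. Since $h_+'(y_*)>0$, we have $c<y_*$. On $[c,y_*)$ we get $\Psi(y)<h_+(y)-k_0<\Psi(y_*)$, that is, $y<Q(y)<y_*$.

For $y>y_*$ in that neighborhood, $P(y)>0$ shows that $Q$ maps $(y_*,y)$ over a strictly longer interval with the same left end. The iterates therefore reach a length independent of $K$, and then a length greater than $1$. Since $w_\pm$ take both signs and $K$ is large, each further step extends the interval by at least $1$ on both sides.
\end{proof}

For $\lambda=1$, fix a small closed interval $Z$ around $y_*$ on which $Q'>1/2$, $Q''>0$ and $\partial_\theta Q<0$. Let $Z^-$ and $Z^+$ be its open left and right halves. When the fixed point disappears, orbits pass slowly through $Z$. The next lemma is a version of the classical transition map for this passage~\cite{npt}, stated for arbitrary perturbations.

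\begin{lemma}\label{lem:transit}
Let $\alpha\in Z^-$ and $\beta,Q\beta,Q^2\beta\in Z^+$. Put $I_i=(Q^i\alpha,Q^{i+1}\alpha)$ for $i\ge0$, and $I'=(\beta,Q\beta)$. There are increasing $C^1$ diffeomorphisms $L_i$, defined near $\bar I_i$ and with $L_i(I_i)=I'$, with the following property. If $\tilde Q\to Q$ in $C^2$, and $\tilde Q^N\alpha\to\beta$ along orbit segments in $Z$, then $\tilde Q^{N-i}\to L_i$ in $C^1$. The maps $L_i$ do not decrease hyperbolic length.
\end{lemma}

\begin{proof}
Put $\Delta(y)=Q(y)-y$. Taylor's formula gives $\Delta(Qy)=\Delta(y)[Q'(y)+O(\Delta(y))]$. The values of $\Delta$ along an orbit add up to the distance travelled, so
\begin{equation}\label{eq:dist}
(Q^j)'(y)=\frac{\Delta(Q^jy)}{\Delta(y)}\,e^{O(|Q^jy-y|)} .
\end{equation}
The same holds uniformly for $\tilde Q$, which has no fixed point in $Z$. By Eq.~(\ref{eq:dist}) the limits
\[
\phi_\pm'(y)=\lim_{j\to\infty}\frac{(Q^{\mp j})'(y)}{\Delta(Q^{\mp j}y)}
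\]
exist locally uniformly on $Z^\pm$ and are positive. Their primitives satisfy $\phi_\pm\circ Q=\phi_\pm+1$, because $\int_y^{Qy}dy/\Delta\to1$ as $y\to y_*$.

Split a passage from $y$ to $y'=\tilde Q^{N-i}y$ into its first $j$ steps, its last $j$ steps and the rest. Apply Eq.~(\ref{eq:dist}) to the rest, let $\tilde Q\to Q$, and then let $j\to\infty$. We obtain $dy'/dy=(1+o(1))\,\phi_-'(y)/\phi_+'(y')$ on compact subsets of $Z^-\times Z^+$. Integration gives the claim, with
\[
L_i=\phi_+^{-1}\circ\big(\phi_--\phi_-(\alpha)-i+\phi_+(\beta)\big).
\]
Finally, the intermediate value theorem gives constants $\epsilon_N\downarrow0$ with $(Q+\epsilon_N)^N\alpha=\beta$. These maps satisfy Eq.~(\ref{eq:S}), so the last assertion follows from (F1) in the limit.
\end{proof}

\section{Converged ensemble currents}

An ensemble is a probability density of initial conditions with finite mean speed, for example a Gaussian. Its current is the long-time average of its mean velocity,
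\begin{equation}
J=\lim_{t\to\infty}\frac{\langle x(t)-x(0)\rangle}{t}.
\end{equation}
We call the current {\em converged} if almost every trajectory has the same asymptotic mean velocity. By dominated convergence, $J$ then has this value whatever the location, width and shape of the ensemble. We measure currents in units of $v_\omega=\omega/2\pi$.

An open interval $A$ is a {\em trap} for a map $F$ of $\Sigma$ if $F^n-(k',0)$ sends $\bar A\times[-1,1]$ into $A\times[-1,1]$, for some integers $n\ge1$ and $k'$. Trajectories that enter the trap have mean velocity $(k'/n)v_\omega$. A trap alone does not give convergence, since other attractors may coexist with it. The next lemma shows that it is enough to follow the critical points.

\begin{lemma}\label{lem:conv}
Let $g$ satisfy Eq.~(\ref{eq:S}), and let $\mathcal C$ be an open neighborhood of its nonempty critical set. Let $F$ be sufficiently $C^6$-close to $(g,0)$ on $\Sigma$. After a $C^4$-small change of the coordinate $y$, the first component of $F$ equals $G(y)$ for all $y\notin\mathcal C$. Here $G$ is a circle map that is $C^3$-close to $g$ and depends continuously on $F$.

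Suppose that $A$ is a trap for both $F$ and $(G,0)$, and that both maps bring every point over $\mathcal C$ into it. Then $F$ brings almost every point of $\Sigma$ into it.
\end{lemma}

\begin{proof}
We use a graph transform~\cite{hps}. Write $F=(F_1,F_2)$. Let $\chi(y)$ be a smooth function that vanishes near the critical points and equals $1$ on a neighborhood of the complement of $\mathcal C$. A line field $dy/dv=\sigma$ is invariant wherever $\chi=1$ if
\[
\sigma=\chi\,\frac{(\sigma\circ F)\,\partial_vF_2-\partial_vF_1}{\partial_yF_1-(\sigma\circ F)\,\partial_yF_2}.
\]
On the support of $\chi$, the derivative $\partial_yF_1$ is bounded away from zero. The other three derivatives are $C^5$-small. The right side therefore maps the unit ball of $C^5$ into a small ball, and is a contraction in $C^0$. Its fixed point is $C^4$-small and depends continuously on $F$. Label each integral curve by its intersection with $v=0$, and let $G(y)$ be the first component of $F(y,0)$ in this coordinate. This proves the first part.

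A point that never enters the trap never lies over $\mathcal C$. It therefore projects into the compact set of points whose $G$-orbits avoid $\mathcal C\cup A$. That set contains no critical point. By (F1) it contains no non-repelling cycle, because every critical orbit keeps returning to a compact subset of $A$. By (F3) it has measure zero.
\end{proof}

We must now steer all critical points into one trap, using only the parameter $K$ along the curve of Lemma~\ref{lem:curve}. Call the critical points of $h_\pm$ other than $c$ {\em free}, and form their orbits by applying $h_+$ and $h_-$ alternately. The potential (\ref{eq:V}) has three free critical points. Let $\Gamma$ be the set of critical points of $w_\pm$, each on its own circle. The proof below uses the similarity between parameter space and phase space at parameters with non-recurrent critical orbits~\cite{tan}.

\begin{lemma}\label{lem:capture}
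There is $d>0$ such that, for every large $K_0$, some $K_*\in[K_0,K_0+1]$ has two properties. First, the orbits of all free critical values stay at distance at least $d$ from $\Gamma$. Second, let $W$ be any open dense subset of the circle on which $g$ acts. Then there are points $p_j\in W$ and a sequence $K\to K_*$ along which the orbit of the $j$th free critical point contains a point tending to $p_j$, for all $j$ at once.
\end{lemma}

\begin{proof}
Let $\xi_{j,i}(K)$ be the $i$th iterate of the $j$th free critical value, and let $\bar c_j$ be the corresponding point of $\Gamma$. Lemma~\ref{lem:curve} gives
\[
\xi_{j,0}'=\gamma_j+O(1/K),\qquad\gamma_j=w_\pm(\bar c_j)\mp\mu .
\]
Condition (A) says that every $\gamma_j$ is nonzero.

Call $n$ {\em admissible} for $j$ on a parameter interval $E$ if, for each $i<n$, the distance of $\xi_{j,i}(E)$ from $\Gamma$ is at least $d$ and at least the length of $\xi_{j,i}(E)$. On these images $|h'|$ is comparable to $K\operatorname{dist}(\cdot,\Gamma)$. The derivative of $h$ along the curve is bounded, so the chain rule gives
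\[
\xi_{j,n}'=\big(\gamma_j+O(1/(Kd))\big)\prod_{i<n}h'(\xi_{j,i}).
\]
The lengths of the images shrink by a factor $O(1/(Kd))$ at each step backwards. All factors but the last thus have joint distortion $1+o(1)$ as $K_0\to\infty$. The last has bounded distortion by admissibility. Hence $|\xi_{j,n}'|$ varies on $E$ by at most a factor $D$ that depends only on $V$.

Fix an integer $M>4D(D+3)|\Gamma|^2$ with $1/M<\min|\gamma_j|/2$, and put $d=1/(DM^2)$. We construct nested closed intervals $E$, with admissible indices $n_j$, such that each $\xi_{j,n_j}(E)$ has length between $1/M$ and $O(K)$. Start with $[K_0,K_0+1]$ and $n_j=0$.

Cut $E$ into $M$ equal parts. Their images have length at least $d$. Call a part bad for $j$ if its image is shorter than $1/M$ and is closer to $\Gamma$ than its own length. If there is a bad part, the whole image is shorter than $D$. It then comes within distance $1$ of at most $(D+3)|\Gamma|$ lifted points of $\Gamma$, and each of these makes at most $4D$ parts bad. By the choice of $M$, some part is bad for no $j$. Keep that part, and raise $n_j$ by one whenever its image is shorter than $1/M$. The new index is admissible, and the new length is at least of order $Kd^2$, which exceeds $1/M$.

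The intervals shrink to a point $K_*$, and all $n_j\to\infty$. This gives the first property. Rescale each $E$ to $[0,1]$. The maps $\xi_{j,n_j}$ become uniformly bi-Lipschitz, so along a subsequence they converge modulo $1$ to strictly monotone maps $\Phi_j$. If necessary compose once more with $h_-$, so that $\Phi_j$ takes values in the circle of $g$. Each $\Phi_j^{-1}(W)$ is open and dense. Choose $u$ in their intersection and put $p_j=\Phi_j(u)$.
\end{proof}

Write $g_*=g_{K_*,\Theta(K_*)}$. From now on $Q$, $y_*$, $c$ and $Z$ refer to this map. No critical value of $h_+$ is a critical point of $h_-$, so $g_*$ satisfies Eq.~(\ref{eq:S}) everywhere. For $\lambda=-1$ the cycle attracts from both sides, and we fix a small trap $A\ni y_*$. Let $B$ be the open set of points that $g_*$ brings into $A$ if $\lambda=-1$, or into $Z^-$ if $\lambda=1$.

\begin{lemma}\label{lem:dense}
The set $B$ is dense and contains $c$.
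\end{lemma}

\begin{proof}
The free critical orbits stay where $|h'|>2$, so they do not tend to non-repelling cycles. By (F1), the cycle of $y_*$ attracts $c$ and is the only non-repelling cycle. With Lemma~\ref{lem:curve} this gives $c\in B$.

Take any interval. If none of its images contains a critical point, it meets $B$ by (F2). The same is clear if an image contains $c$. If an image contains a free critical point, later images grow along that orbit until they have length $d/2$. The next image covers the circle.
\end{proof}

\section{The relationship between bifurcations and converged currents}\label{sec:main}

We can now prove the four statements. The first needs neither condition (A) nor any restriction on $b$ and $\omega$.

\medskip\noindent
{\bf (i) Every change of a converged current, and every jump of an ensemble current, requires a bifurcation.} {\em On any interval of stable amplitudes there are finitely many fixed rationals $q_i$ such that every ensemble has
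\begin{equation}\label{eq:J}
J(a)=v_\omega\sum_i\pi_i(a)\,q_i,\qquad\sum_i\pi_i(a)=1 .
\end{equation}
The weights $\pi_i(a)$ are the masses of the basins of the stable periodic orbits, and they are continuous in $a$. If the current is converged at one point of the interval, it is converged and constant throughout.}

\begin{proof}
By Lemma~\ref{lem:sink} and the results quoted before it, almost every trajectory tends to one of finitely many stable periodic orbits. These continue across the interval. Each keeps its period and its integer displacement, and hence its rotation number $q_i$. This gives Eq.~(\ref{eq:J}).

A compact subset of a basin stays in that basin when $a$ changes slightly. Each $\pi_i$ is therefore lower semicontinuous, and since their sum is $1$ each is continuous. The basins are open, so the current is converged exactly when all the $q_i$ coincide.
\end{proof}

This proves Mateos' conjecture in the form considered in Ref.~\cite{ksp}, that all reversals go with bifurcations, for converged currents and with bifurcation defined as above. In particular, every amplitude with a chaotic attractor is a bifurcation value, however featureless the diagram looks there.

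The definition allows arbitrary small perturbations of the map. Suppose that the converged currents at two amplitudes differ, and that one of them has a linearly stable periodic orbit. Then that orbit must bifurcate as $a$ itself is varied between them, since otherwise its velocity would persist on an open set. When neither has such an orbit, we do not claim that a periodic window must appear on the $a$ axis.

The remaining statements hold for every potential that satisfies (A), and in particular for Eq.~(\ref{eq:V}). Fix any rational $q$. There is $\kappa>0$, depending only on $V$ and $q$, such that (ii) and (iii) hold for {\em all} $b<\kappa$ and $\omega<\kappa b$.

\medskip\noindent
{\bf (ii) A bifurcation can leave the converged current exactly unchanged.} {\em There is an open interval of amplitudes on which the current is converged and equals $qv_\omega$, and inside which the attractor undergoes a period doubling.}

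\begin{proof}
Take $\lambda=-1$, and apply Lemma~\ref{lem:capture} with $W=B$. Every map near $(g_*,0)$ has $A$ as a trap, and brings into it all points over certain fixed neighborhoods of $c$ and of the $p_j$. We now make three choices, in order.

First, choose $K$ near $K_*$ so that, for $g=g_{K,\Theta(K)}$, every critical orbit meets one of these neighborhoods. Second, choose a neighborhood $\mathcal C$ of the critical points of $g$, so small that each component of its closure is mapped into one of them by an iterate. Third, choose $r_1\in[r_0,r_0+1]$ with $2r_1\equiv\Theta(K)\pmod1$. Let $r$ vary in a small interval of fixed length around $r_1$, and then take $\kappa$ small.

By Lemma~\ref{lem:red}, $F$ is as close to $(g,0)$ as we wish, and all orbits enter $\Sigma$. Lemma~\ref{lem:conv} gives the converged current $qv_\omega$ on the whole interval. The generic period doubling of Lemma~\ref{lem:curve} persists for $F$, because the convergence includes derivatives in $r$.
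\end{proof}

A tangent bifurcation can behave very differently.

\medskip\noindent
{\bf (iii) Infinitely many reversals of the converged current can accumulate at one bifurcation.} {\em There is a generic tangent bifurcation at an amplitude $a_*$, just above which $J=qv_\omega$. Below it there are amplitudes
\[
a_N^-<a_N^+<a_{N+1}^-<a_{N+1}^+<\cdots\longrightarrow a_* ,
\]
defined for all large $N$, such that on a neighborhood of $a_N^\pm$
\begin{equation}\label{eq:windows}
J=\Big(q\pm\frac1{m(N+N_\pm)}\Big)v_\omega ,
\end{equation}
with fixed integers $m$ and $N_\pm$. In each of these windows, and just above $a_*$, a single stable periodic orbit attracts almost every initial condition. For $q=0$ the converged current thus changes sign infinitely often in a bounded range of amplitudes.}

\begin{proof}
Take $\lambda=1$. We construct cycles that pass through $Z$ and then gain or lose one spatial period before returning.

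{\em The limiting cycles.} By Lemma~\ref{lem:curve} there are $\beta_\pm\in Z^+$ and $\ell_\pm\ge1$ with $Q^{\ell_\pm}\beta_\pm=c\pm1$. Their $Q$-orbits are disjoint, since they tend to $y_*+1$ and $y_*-1$. Replacing the points by preimages in $Z^+$, we arrange that $\beta_+<\beta_-<Q\beta_+$ and that Lemma~\ref{lem:transit} applies to both.

Put $\alpha=Q^{j_0}c$. We take $j_0$ so large that the open intervals $I_i$ miss the $g_*$-orbits of $\beta_\pm$ and of all critical points. This is possible because the free critical orbits stay away from $y_*$, and the others approach it only through the points $Q^jc$.

Fix one sign, and let $L_i$ be the maps of Lemma~\ref{lem:transit} for $\alpha$ and $\beta=\beta_\pm$. The map
\begin{equation}\label{eq:return}
Q^{\ell_\pm}\circ L_0\circ Q^{j_0}\mp1
\end{equation}
fixes $c$ and has zero derivative there. Choose an interval $A_\pm$ centered at $c$ on which this derivative has modulus at most $1/4$. Let $W_\pm$ be the open set of points that some finite composition of $g_*$ and the $L_i$ brings into $A_\pm$. It contains the endpoints of $I'$ and of all the $I_i$.

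{\em The set $W_\pm$ is dense.} Suppose that an interval misses $W_\pm$. Then so do all its images. By Lemma~\ref{lem:dense} some image meets one of the $\bar I_i$. It avoids the endpoints, so it lies in $I_i$, and $L_i$ carries it into $I'$.

Thus $I'\setminus W_\pm$, a compact subset of $I'$, has components of positive length. Let $U$ be one with the largest $|U|_{I'}$. As before, $g_*^n(U)\subset I_i$ modulo $1$, for some $i$ and some $n\ge1$. Let $T$ be the component of $g_*^{-n}(I_i)$ that contains $U$. By the choice of $j_0$, it contains no endpoint of $I'$ and no critical point of $g_*^n$. Hence $T\subset I'$, and $g_*^n$ maps $T$ diffeomorphically onto $I_i$. Now (F1) and Lemma~\ref{lem:transit} give
\[
|L_ig_*^n(U)|_{I'}>|U|_T\ge|U|_{I'},
\]
which contradicts the choice of $U$.

{\em Nearby maps.} Apply Lemma~\ref{lem:capture} with $W=B\cap W_+\cap W_-$. Consider any map of $\Sigma$ that is $C^1$-close to $(g_*,0)$. Assume that near $Z,g_*(Z),\dots,g_*^{m-1}(Z)$ its first component is a function $G(y)$ that is $C^2$-close to $g_*$, and put $\tilde Q=G^m-k$. Such a map brings all points over fixed small neighborhoods of $c$ and of the $p_j$ to points over a fixed compact subset of $Z^-$.

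Suppose in addition that $\tilde Q^N\alpha$ is close to $\beta_\pm$, with the orbit segment in $Z$. By Lemma~\ref{lem:transit}, the passage through $Z$ is then $C^1$-close to $(L_i,0)$. For the second component this holds because its derivatives are small at each step, while those of the first stay bounded by Eq.~(\ref{eq:dist}).

By Eq.~(\ref{eq:return}), $A_\pm$ is therefore a trap whose return map is a contraction. Its period is $n=m(j_0+N+\ell_\pm)$ and its displacement is $qn\pm1$. Each $p_j$ reaches $A_\pm$ through one fixed finite composition. So, after shrinking the neighborhoods once, all points over them enter this trap. None of the closeness requirements depends on $N$.

{\em The ratchet.} Make the three choices in the proof of (ii), with the closure of $\mathcal C$ disjoint from $Z,\dots,g_*^{m-1}(Z)$. In the coordinates of Lemma~\ref{lem:conv}, both $F$ and $(G,0)$ are maps of the kind just considered. Write $Q_a=G^m-k$.

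The generic tangent bifurcation of Lemma~\ref{lem:curve} persists for $F$, at an amplitude $a_*$ inside our range. Since $F$ contracts vertical segments, the fixed points of $F^m-(k,0)$ over $Z$ correspond to those of $Q_a$. As $\theta=2r$ increases with $a$, there are none for $a<a_*$ and two for $a>a_*$.

For $a>a_*$, the interval from the left end of $Z$ to a point between the two fixed points is a trap. All its orbits tend to the stable one, and it contains the compact subset of $Z^-$ mentioned above. Lemma~\ref{lem:conv} gives $J=qv_\omega$.

For $a\le a_*$, stop orbits at the right end of $Z$, so that $Q_a^N\alpha$ is continuous in $a$. For large $N$ it lies beyond $\beta_\pm$ at the lower end of our range, and short of $\beta_\pm$ at $a_*$. Let $a_N^\pm$ be the least amplitude at which it equals $\beta_\pm$. The inequalities $\beta_+<\beta_-<Q_a\beta_+$ give $a_N^-<a_N^+<a_{N+1}^-$. Passage times are bounded away from $a_*$, so these amplitudes tend to $a_*$. Near $a_N^\pm$, Lemma~\ref{lem:conv} applies to the trap $A_\pm$. This gives Eq.~(\ref{eq:windows}), with $N_\pm=j_0+\ell_\pm$.
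\end{proof}

Since $\sum1/N$ diverges, the current has infinite total variation near $a_*$. The usual picture of type-I intermittency~\cite{son}, with a fixed mean displacement per burst, would suggest a one-sided approach to the locked value. Here the current lies on both sides of that value arbitrarily close to the bifurcation.

\medskip\noindent
{\bf (iv) The converged current can follow any finite rational pattern.} {\em Given rationals $q_1,\dots,q_n$, there is $\kappa>0$ with the following property. For all $b<\kappa$ and $\omega<\kappa b$ there are amplitudes $a_1<\dots<a_n$ such that, near $a_i$, the current is converged and equals $q_iv_\omega$.}

\begin{proof}
The proof of (ii) works for every large $K_0$. Carry it out for each $q_i$, with values $K_1>\dots>K_n$, and take the smallest $\kappa$. The $i$th interval lies within distance $2$ of $r=(K_ib\omega)^{-2}$. For small $\kappa$ these intervals are disjoint and in increasing order.
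\end{proof}

In conclusion, the link between bifurcations and currents holds in one direction. Away from bifurcation values the current is a continuous mixture of fixed rational velocities, and a converged current is locked. The presence of a bifurcation, however, does not determine the response. In the same ratchet, at the same damping and frequency, one bifurcation leaves the converged current untouched while another is the limit of infinitely many reversals. Our constant $\kappa$ is not explicit, and it remains open whether such an accumulation occurs at $b=0.1$, $\omega=0.67$.

\end{document}
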